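\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\CC{{\mathfrak C}}
\newcommand\GG{{\mathcal G}}
\newcommand\KK{{\mathcal K}}
\newcommand\WW{{\mathcal W}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}

\begin{document}
\title{Simple Groups With Dense Growth Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  For every $k\ge2$, the growth rates of Thompson's group $V$ with
  respect to its $k$-element generating sets are dense in the whole
  interval $[1,2k-1]$. The same holds for every finitely generated
  alternating full group of an extremely proximal action on the Cantor
  set. Non-uniformly exponential growth corresponds to the left
  endpoint of the interval.

  The generating sets can be made to converge to a group whose growth
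  rate is the prescribed limit. We also give, for each $n$, a
  generating set of $V$ whose ball of radius $n$ has
  $\exp(O(\sqrt n\log n))$ elements.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Wilson~\cite{wilson} and Bartholdi~\cite{bartholdi:wilson} answered a
question of Gromov with groups of exponential growth whose growth
rates, taken over all finite generating sets, accumulate at $1$.
Bartholdi and Erschler~\cite{be:order} embedded every countable group
in such a group. Recently Sauer and Schesler~\cite{ss} found the first
finitely presented example, and the first simple one: Thompson's group
$V$.

This note shows that the growth rates of $V$, and of a large class of
simple groups, accumulate \emph{everywhere} they can, even when the
number of generators is prescribed. By contrast, the growth rates of a
hyperbolic group are well-ordered~\cite{fs}. Large sets of growth rates
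have been obtained by varying the group~\cite{erschler}, or a subgroup
of a free group with the induced metric~\cite{lwy}; we know of no
earlier example of one group whose growth rates are dense in some
interval.

We borrow several ideas. Inverted orbits, and the placing of generators
far apart on a Schreier graph of Grigorchuk's group, come
from~\cite{be:perm,be:order}, and were applied to $V$ in~\cite{ss}.
Diagonal products of decorated groups of intermediate growth are used
in~\cite{kp,tz}, and the reduction to two generators follows~\cite{nn}.
The new steps are a way of cutting exponential growth into many pieces
of small growth rate, and lower bounds that survive the passage to $V$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups With Dense Growth Rates}\label{sec:main}
All actions are on the right. If $S$ is a finite generating set of $G$,
then $B_{G,S}(t)$ is the set of products of at most $t$ elements of
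$S\cup S^{-1}$. By submultiplicativity, the \emph{growth rate}
satisfies
\[\lambda(G,S)=\lim_{t\to\infty}\sqrt[t]{\#B_{G,S}(t)}
  =\inf_{t\ge1}\sqrt[t]{\#B_{G,S}(t)}.\]
It lies in $[1,2k-1]$ when $\#S=k$.

Let $\CC=\{0,1\}^\N$. An element of $V$ maps the cylinders of one
finite partition of $\CC$ to those of another, by replacing prefixes.
Using $X\times\CC$ in place of $\CC$, with $X$ finite and non-empty,
gives an isomorphic group; thus $V$ contains $V\wr\Sym(X)$. The group
$V$ is finitely presented and simple, and contains non-abelian free
groups; see~\cite{cfp,higman}.

A group $P$ of homeomorphisms of $\CC$ is \emph{extremely proximal} if
it can move every clopen set other than $\CC$ into every non-empty open
set. A \emph{$P$-map} is a homeomorphism between clopen sets that agrees
near each point with an element of $P$. A \emph{$3$-cycle} permutes
cyclically three disjoint clopen sets, identified with one another by
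$P$-maps, and fixes the other points. The $3$-cycles generate the
\emph{alternating full group} $A(P)$ of
Nekrashevych~\cite{nekrashevych}.

\begin{thm}\label{thm:main}
  Let $P$ be extremely proximal, and assume that $G=A(P)$ is finitely
  generated; for instance, let $G=V$. Then for every $k\ge2$ the set
  \[\{\lambda(G,S):\ S\text{ generates }G,\ \#S=k\}\]
  is dense in $[1,2k-1]$.
\end{thm}
In particular $G$ has non-uniformly exponential growth, witnessed by
generating pairs, and the set of all its growth rates is dense in
$[1,\infty)$.

If $P$ contains all $P$-maps $\CC\to\CC$ and $[P,P]$ is simple, then
$A(P)=[P,P]$, since $A(P)$ is a non-trivial normal subgroup of $[P,P]$.
So the theorem covers $V$, the commutator subgroups of the
Higman--Thompson groups, and the finitely generated (twisted)
Brin--Thompson groups. Every finitely generated group embeds in one of
the latter~\cite{bz}, hence in a simple group satisfying the conclusion
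of Theorem~\ref{thm:main}.

\medskip
The construction starts from Grigorchuk's group
$\GG=\langle a,b,c,d\rangle$ acting on $\CC$. Here $a$ changes the
first letter, and $b=(a,c)$, $c=(a,d)$, $d=(1,b)$, where $(g_0,g_1)$
sends $i\xi$ to $i(\xi g_i)$. We use the following standard
facts~\cite{grigorchuk,harpe}. The set $\{1,b,c,d\}$ is a Klein
four-group. The group $\GG$ is torsion, has subexponential growth, and
is transitive on each $\{0,1\}^n$. The normal closure $\KK$ of $[a,b]$
has finite index, and contains $(g_0,g_1)$ for all $g_0,g_1\in\KK$.

Each of $b,c,d$ can only change the letter following the first $0$.
Hence the set $\Xi$ of eventually zero sequences is an orbit, in whose
Schreier graph each point has at most two neighbours other than itself.

Put $Y=\Xi\times\Z/5$ and $Y_n=\{0,1\}^n\times\Z/5$, and define
\[(\xi,i)x=(\xi,i+1),\qquad(\xi,i)y=(\xi y_i,i),\qquad
  (y_0,\dots,y_4)=(a,c,b,1,1).\]
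The group $\Gamma=\langle x,y\rangle\le\GG\wr\Z/5$ is an infinite
torsion group of subexponential growth. It is transitive on $Y$ and on
its quotients $Y_n$. The involution $y$ fixes the \emph{sheets} $i=3$
and $i=4$ pointwise.

Fix $k\ge2$, and let $F$ be free on $s_1,\dots,s_k$. Map the $s_i$ to
distinct elements of $\Gamma$, with $s_1\mapsto x$ and $s_2\mapsto y$.
Words, distances and paths in the Schreier graphs $Y$ and $Y_n$ refer
to the letters $s_i^{\pm1}$. Balls of radius $t\ge1$ in these graphs
have $O(t)$ points, uniformly in $n$. We write $\gamma(t)=\exp(o(t))$
for the size of the ball of radius $t$ in $\Gamma$.

A \emph{labelling} $f$ with values in a group $L$ assigns an element
$f(p,s_i)\in L$ to each edge $p\to ps_i$ of $Y$, with only finitely
many labels non-trivial. Let $E(f)$ be the set of endpoints of the edges
with non-trivial label. For a word $w$, let $f(p,w)$ be the product of
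the labels along the path that starts at $p$ and reads $w$; an edge
crossed backwards contributes the inverse of its label.

We define a quotient $\Gamma_f$ of $F$ by declaring $w=w'$ if these
words are equal in $\Gamma$ and $f(p,w)=f(p,w')$ for all $p\in Y$. Let
$\gamma_f(t)$ be the size of its ball of radius $t$, and let
$h(f)=\inf_t\frac1t\log\gamma_f(t)$ be the logarithm of its growth
rate. Two labellings give a labelling $f\times f'$ with values in the
direct product, and
\begin{equation}\label{eq:sub}\tag{$*$}
  h(f\times f')\le h(f)+h(f').
\end{equation}
We write $o=(0^\infty,3)\in Y$, and denote by $\chi$ the labelling with
values in $\Z$ whose only non-zero label is $1$, on the $s_2$-loop
at~$o$.

A finite non-empty set $\WW$ of words is \emph{free for $f$} if, for
every $m$, the $(\#\WW)^m$ products of $m$ of its elements are distinct
in $\Gamma_f$. Let $h_*(f)$ be the supremum of $\frac1t\log\#\WW$ over
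all free sets of words that have length at most $t$ and are
\emph{trivial in $\Gamma$}. Clearly $h_*(f)\le h(f)$.

Finally, given an odd integer $N$, call a group \emph{$N$-good} if each
non-trivial element survives in a finite quotient of order prime to
$N$. The group $F$ is $N$-good, being residually a finite $2$-group.

Three propositions make up the proof. The first gives a labelling of
almost maximal growth, the second lowers its growth to any desired
level, and the third turns it into a generating set of $G$.

\begin{prop}\label{prop:start}
  For every $\sigma<\log(2k-1)$ there is a labelling $f$ with values in
  $F$ and $h_*(f)>\sigma$.
\end{prop}

\begin{prop}\label{prop:split}
  Let $N$ be odd, and let $f$ take values in an $N$-good group. Let
  $0\le\sigma<h_*(f)$, $\epsilon>0$ and $R\ge1$. Then there is a
  labelling $f'$ with values in an $N$-good subgroup of $V$ such that
  \begin{enumerate}
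  \item $\sigma<h_*(f')=h(f')\le\sigma+\epsilon$;
  \item $s_2$ has finite order prime to $N$ in $\Gamma_{f'}$;
  \item $\gamma_{f'\times\chi}(t)\le\gamma_{f\times\chi}(t)$ for all
    $t\le R$.
  \end{enumerate}
\end{prop}

\begin{prop}\label{prop:close}
  For $G$ and $k$ as in Theorem~\ref{thm:main}, there are an odd
  integer $N$ and a constant $C$ with the following property. Let $f$
  take values in $V$, and let $s_2$ have finite order prime to $N$ in
  $\Gamma_f$. Let $0\le\sigma<h_*(f)$ and $R\ge1$. Then $G$ has a
  $k$-element generating set $S$ with $\lambda(G,S)>e^\sigma$ and
  \[\#B_{G,S}(t)\le\gamma_f(t)\exp(Ct^{9/10})
    \qquad\text{for all }t\le R.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $N,C$ from Proposition~\ref{prop:close}, and let
  $0\le\sigma<\log(2k-1)$ and $\epsilon>0$. Apply
  Proposition~\ref{prop:split} to the labelling of
  Proposition~\ref{prop:start}, obtaining $f'$. For $R$ large,
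  \[\gamma_{f'}(R)\exp(CR^{9/10})\le e^{(\sigma+2\epsilon)R}.\]
  Proposition~\ref{prop:close}, applied to $f'$ and this $R$, gives a
  $k$-element generating set with
  $\sigma<\log\lambda(G,S)\le\sigma+2\epsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Limit Groups}
In~\cite{bartholdi:wilson}, generating sets whose growth rates tend to
$1$ converge to a group of growth rate $1$. The growth rate can jump
upwards in such a limit; but for our groups the jump can be avoided at
every value.

\begin{thm}\label{thm:limit}
  Let $G,k$ be as in Theorem~\ref{thm:main}, and let
  $\theta\in[1,2k-1]$. There are generating $k$-tuples $S_n$ of $G$,
  and a group $G_\theta$ with a generating $k$-tuple $S$, such that
  \[\lim_{n\to\infty}\lambda(G,S_n)=\lambda(G_\theta,S)=\theta,\]
  and such that for each $R$ the labelled balls $B_{G,S_n}(R)$ and
  $B_{G_\theta,S}(R)$ are isomorphic for all large $n$.
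\end{thm}
\begin{proof}
  Suppose first that $\theta<2k-1$, and put $\sigma=\log\theta$. Take
  $N,C$ from Proposition~\ref{prop:close}, $f_0$ from
  Proposition~\ref{prop:start}, and $R_0=1$. For $n\ge1$, obtain $f_n$
  from $f_{n-1}$ by Proposition~\ref{prop:split}, with $\epsilon=1/n$
  and $R=R_{n-1}$. Lemma~\ref{lem:orbit} below gives $h(\chi)=0$, so
  by~\eqref{eq:sub} there is $R_n>R_{n-1}$ with
  \[\gamma_{f_n\times\chi}(R_n)\exp(CR_n^{9/10})
    \le e^{(\sigma+2/n)R_n}.\]
  Let $S_n$ be given by Proposition~\ref{prop:close} for $f_n$ and
  $R_n$. For $m\ge n$ we have $\gamma_{f_m}(R_n)\le
  \gamma_{f_m\times\chi}(R_n)\le\gamma_{f_n\times\chi}(R_n)$. Therefore
  \[\#B_{G,S_m}(R_n)\le e^{(\sigma+2/n)R_n}\quad(m\ge n),\qquad
    \#B_{G,S_m}(t)\ge\theta^t\quad(\text{all }m,t).\]
  In particular $\lambda(G,S_m)\to\theta$. Pass to a subsequence along
  which each word is eventually a relation or eventually not a
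  relation. The eventual relations define $G_\theta$. Both inequalities
  pass to the limit, so $\lambda(G_\theta,S)=\theta$.

  For $\theta=2k-1$, take $S_n$ with $\lambda(G,S_n)\to\theta$ from
  Theorem~\ref{thm:main}, and pass to a limit in the same way. Its ball
  of radius $t$ has at least $\theta^t$ elements, so its growth rate is
  the maximal one, $2k-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Balls in Thompson's Group}
The estimates in~\cite{ss} involve the growth exponent $0.767\dots$ of
$\GG$. If the number of generators may increase, a direct argument
reaches the exponent $1/2$ for $V$.

\begin{thm}\label{thm:small}
  For every $m\ge3$, the group $V$ is generated by a set $T_m$ of $m+1$
  involutions with $\#B_{V,T_m}(m^2)\le(272m)^{17m}$. Consequently
  $\lambda(V,T_m)\le(272m)^{17/m}$, and
  \[\min_{\langle S\rangle=V}\#B_{V,S}(n)\le\exp(O(\sqrt n\log n)).\]
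\end{thm}
(The exponent $1/2$ is that of Grigorchuk's gap
conjecture~\cite{grigorchuk:gap}. We do not prove a matching lower
bound for $V$.)
\begin{proof}
  Let $V$ act on $\{0,\dots,m-1\}\times\CC$, and write $[i,v]$ for the
  cylinder $\{i\}\times v\CC$. Let $T_m$ consist of the swaps of
  consecutive terms in the list
  \[[0,\emptyset],\ [1,\emptyset],\ \dots,\ [m-1,\emptyset],\ [0,0],\
    [0,1].\]
  Then $\langle T_m\rangle$ contains all permutations of the
  $[i,\emptyset]$, and the swap of $[2,\emptyset]$ with $[0,j]$ for
  $j=0,1$. The latter conjugates the swap of $[1,\emptyset]$ with
  $[2,v]$ to the swap of $[1,\emptyset]$ with $[0,jv]$. By induction on
  $|v|$ we obtain all swaps of $[i,\emptyset]$ with $[i',v]$ for
  $i\ne i'$. Any two disjoint cylinders miss some $[i,\emptyset]$, so
  their swap is a product of three of these. The swaps generate a
  non-trivial normal subgroup of $V$; hence $\langle T_m\rangle=V$.

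  Give $[i,v]$ the height $|v|+i/m$. If $v\ne\emptyset$, a generator
  maps $[i,v]$ by prefix replacement onto a cylinder whose height
  differs by at most $1/m$. Start from the partition into the $2m$
  cylinders with $|v|=1$, and apply to it, letter by letter, a word of
  length at most $m^2$. The only cylinder with $v=\emptyset$ that can
  appear is $[m-1,\emptyset]$; whenever it does, cut it into its two
  halves.

  Let $\Psi$ be the sum of $\max\{0,2-\text{height}\}$ over the current
  partition. Initially $\Psi\le2m$. A letter moves at most $8$ cylinders
  of the partition with $|v|\le2$, and only these can raise $\Psi$; so
  it raises $\Psi$ by at most $8/m$. A cut lowers $\Psi$ by
  $1-1/m\ge2/3$. There are therefore at most $15m$ cuts.

  After refinement, the word is thus given by a bijection between two
  partitions into exactly $J=17m$ cylinders. Such a partition is a
  binary forest with fewer than $2J$ vertices, so there are at most
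  $4^J$ of them. This leaves at most $16^JJ!\le(16J)^J$ elements.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
We begin with two properties of $Y$. For a subset $E$ of $Y$ or of
$Y_n$, the \emph{inverted orbit} $I(E,w)$ is the set of points whose
path under $w$ meets $E$. The next lemma adapts an argument
of~\cite{bartholdi:growth,be:perm}; we need a bound that is uniform in
the position of $E$.

\begin{lem}\label{lem:orbit}
  If $|w|\le t$ and $t\ge1$, then $\#I(E,w)=O(\#E\cdot t^{4/5})$.
  Consequently, if $\#E\le m$, there are at most $\exp(C_mt^{9/10})$
  pairs formed by a set $I(E,w)$ with $|w|\le t$ and a function from it
  to $\{1,\dots,(mt)^m\}$. The constants do not depend on $E$ or $n$.
\end{lem}
\begin{proof}
  Consider first a word $w$ of length at most $t$ over $\{a,b,c,d\}$,
  acting on $\Xi$. The section $g|_v$ of $g\in\GG$ is defined by
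  $(v\xi)g=(vg)(\xi\,g|_v)$. Give $a,b,c,d$ the weights $3,3,2,1$. To
  \emph{merge} a word, replace each maximal subword over $\{b,c,d\}$ by
  its value in $\{1,b,c,d\}$, omitting $1$; subwords $aa$ are not
  cancelled. This does not increase the weight $\|\cdot\|$. Each prefix
  of the old word equals, in $\GG$, a prefix of the new word times an
  element of $\{1,b,c,d\}$.

  Let $w_\emptyset$ be $w$ merged, and let $w_{v0},w_{v1}$ be the two
  sections of $w_v$, computed letter by letter and then merged. The
  subwords $ab,ac,ad$ have weights $6,5,4$, and contribute total weights
  $5,4,3$ to the sections. Hence
  $\|w_{v0}\|+\|w_{v1}\|\le\frac56(\|w_v\|+3)$, and
  \[\sum_{|v|=j}\|w_v\|\le3(5/6)^jt+3\cdot2^j.\]
  An element of length at most $3$ has sections at $0$ and $1$ of length
  at most $2$. By induction on $|v|$, the section at $v$ of any prefix
  of $w$ is therefore a prefix of $w_v$ times an element of length at
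  most $3$.

  A point $v\zeta$ with $|v|=j$ that is carried to a given point by a
  prefix $u$ of $w$ is determined by $v$ and $u|_v$. So there are
  $O((5/6)^jt+2^j)$ such points. Since $(5/6)^4<1/2$, taking $2^j$
  within a factor $2$ of $t^{4/5}$ makes this $O(t^{4/5})$.

  Now let $w$ be a word in the $s_i^{\pm1}$. The points of one sheet of
  $Y$ all follow the same word over $\{a,b,c\}$, of length $O(t)$. This
  proves the first claim for $Y$, and inverted orbits in $Y_n$ are
  images of inverted orbits in $Y$. The second claim follows because
  $I(E,w)$ lies in the $t$-neighbourhood of $E$, which has $O(mt)$
  points.
\end{proof}

For $p=(v,i)\in Y_n$ and $\xi\in\Xi$, write $p\xi=(v\xi,i)\in Y$.

\begin{lem}\label{lem:copies}
  \textup{(a)} Let $D\subset Y$ be finite. For all large $n$ we have
  $D\subset Y_n0^\infty$, and $(p\xi)s=(ps)\xi$ whenever
  $p0^\infty\in D$, $\xi\in\Xi$ and $s$ is one of the $s_i^{\pm1}$.

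  \textup{(b)} For each $n$ there are distinct
  $\xi_1,\xi_2,\ldots\in\Xi$, and words $\kappa_1,\kappa_2,\dots$ of
  bounded length, with $(p\xi_i)\kappa_i=p\xi_{i+1}$ for all $p\in Y_n$.
\end{lem}
In the situation of (a) we identify $D$ with a subset of $Y_n$. Paths in
$D$ are then copied in $Y_n$ and in each $D\xi$.
\begin{proof}
  (a) The sections of any $g\in\GG$ at long enough prefixes of a given
  point of $\Xi$ are trivial: this holds for $a,b,c,d$, and passes to
  products.

  (b) The commutator $[y,x^{-2}yx^2]$ acts as $[b,a]$ on sheet $2$ and
  trivially elsewhere. The conjugates of $y$ by powers of $x$ preserve
  the sheets and induce all of $\GG$ on sheet $2$. Hence $\Gamma$
  contains $\KK^5$, and so contains the map $p\xi\mapsto p(\xi g)$ for
  each $g\in\KK$. The group $\KK$ is finitely generated and has an
  infinite orbit on $\Xi$. Take for $(\xi_i)$ an infinite simple path in
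  the Schreier graph of this orbit.
\end{proof}

We also note that if $\WW$ is free for $f$, and its words have length at
most $t$ and \emph{the same} image $g$ in $\Gamma$, then
\begin{equation}\label{eq:torsion}\tag{$\dagger$}
  h_*(f)\ge\tfrac1t\log\#\WW.
\end{equation}
Indeed $g$ has finite order $m$, and the set $\WW^m$ of $m$-fold
products is free and trivial in $\Gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:start}]
  At least $(2k-1)^{t-3}$ reduced words of length $t$ begin and end with
  $s_1$. Among them is a set $\WW$ of at least $(2k-1)^{t-3}/\gamma(t)$
  words with the same image in $\Gamma$, of order $m$ say. For $t$
  large, $\log\#\WW>\sigma t$. Put $f(p,s_i)=s_i$ for $p$ within
  distance $mt$ of $o$, and let the other labels be trivial. The words
  of $\WW^m$ are trivial in $\Gamma$. Any product $w$ of them is reduced
  and satisfies $f(o,w)=w$. So $\WW^m$ is free for $f$, and
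  $h_*(f)>\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
  We make many copies of $f$, with values in a finite quotient. Each
  copy records one piece of a long word, and two distant ``marker''
  loops separate its successive records.

  \medskip\noindent\emph{Step 1: the construction.}
  Choose a set $\WW$, free for $f$, of words of length at most $t_0$
  that are trivial in $\Gamma$, with $\log\#\WW>\sigma t_0$. Let $Z$ be
  the finite set of points $z$ with $f(z,w)\ne1$ for some $w\in\WW$, and
  put $E=E(f)$. Choose $n$ by Lemma~\ref{lem:copies}(a) for the
  $(2R+t_0)$-neighbourhood $D$ of $E\cup Z\cup\{o\}$. Take
  $\xi_i,\kappa_i$ from part (b), with $|\kappa_i|\le\ell$. Choose $m$
  such that
  \begin{equation}\label{eq:m}\tag{$\ddagger$}
    m\log\#\WW>\sigma\bigl(mt_0+2\ell(1+\#Z)\bigr).
  \end{equation}
  The tuples $(f(z,w))_{z\in Z}$ for $w\in\WW^m$ are distinct. Choose a
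  homomorphism $\pi$ to a finite group $Q$ of order prime to $N$ under
  which they remain distinct.

  Let $\alpha,\beta$ have distinct prime orders not dividing $2N\#Q$,
  and put
  \[H=\langle\alpha\rangle*\langle\beta\rangle,\qquad\Lambda=Q*H.\]
  Let $C'$ be the constant of Lemma~\ref{lem:orbit} for the parameter
  $\#E+\#Q+\#\langle\alpha\rangle+\#\langle\beta\rangle$. Choose
  $r\ge R$ with $\gamma(r)\exp(C'r^{9/10})\le e^{\epsilon r}$.

  The number $M$ of copies is chosen last, in Step~3; until then $O(1)$
  means bounded independently of $M$. Let $\Omega$ be the
  $\ell$-neighbourhood of $Y_n\xi_1\cup\dots\cup Y_n\xi_M$. It lies in a
  ball of radius $\rho=M\ell+O(1)$ about a point of $Y_n\xi_1$. On a
  geodesic ray from that point, take the points at distances
  $\rho+\delta$ and $\rho+3\delta$, where $\delta=2r+1+\#Y_n$. Since
  $Y_n$ is connected, they are within distance $\#Y_n$ of points
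  $p_\alpha,p_\beta$ of the form $o\xi$. Thus:
  \begin{itemize}
  \item $\Omega,\{p_\alpha\},\{p_\beta\}$ are at mutual distances
    greater than $2r$;
  \item $p_\alpha$ is within $M\ell+O(1)$ of every point of $Z\xi_1$;
  \item $p_\alpha$ and $p_\beta$ are joined by a path of length $O(1)$
    that avoids $\Omega$ and uses no loop edge.
  \end{itemize}
  For $i\le M$, define a labelling $f_i$ with values in $\Lambda$ by
  \[f_i(p\xi_i,s_l)=\pi(f(p,s_l))\quad(p\in E,\ l\le k),\qquad
    f_i(p_\alpha,s_2)=\alpha,\qquad f_i(p_\beta,s_2)=\beta,\]
  the other labels being trivial. Put
  $f_{\le j}=f_1\times\dots\times f_j$.

  A path of length at most $r$ meets at most one of
  $E\xi_i,\{p_\alpha\},\{p_\beta\}$, so its $f_i$-label lies in
  $Q\cup\langle\alpha\rangle\cup\langle\beta\rangle$. By
  Lemma~\ref{lem:orbit}, $\gamma_{f_i}(r)\le\gamma(r)\exp(C'r^{9/10})$.
  Hence $h(f_i)\le\epsilon$.

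  \medskip\noindent\emph{Step 2: changing one label at a time.}
  Fix $1\le j\le M$, and embed $H$ diagonally in $\Lambda^j$. Say that a
  word \emph{writes $g$ at $p$} if it is trivial in $\Gamma$, and its
  $f_{\le j}$-label is $g$ from $p$ and trivial from every other point.
  If $w$ writes $g$ at $p$, and $u$ leads from $p'$ to $p$ with label
  $q$, then $uwu^{-1}$ writes $qgq^{-1}$ at $p'$.

  The word $s_2^{2\#Q}$ is trivial in $\Gamma$. Its only non-trivial
  labels are $\alpha^{2\#Q}$ from $p_\alpha$ and $\beta^{2\#Q}$ from
  $p_\beta$. So $s_2$ has finite order prime to $N$ in
  $\Gamma_{f_{\le j}}$, and suitable powers of it write $\alpha$ at
  $p_\alpha$ and $\beta$ at $p_\beta$. Using the path between these two
  points, we can write every element of $H$ at $p_\alpha$, and
  $\alpha\beta$ by a word of length $O(1)$.

  For $p\in Y$, let $q_p$ be the label of a geodesic from $p$ to
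  $p_\alpha$. A geodesic uses no loop edge, so $q_p\in Q^j$. We can then
  write every element of $q_pHq_p^{-1}$ at $p$. For $p\in Z\xi_1$, we
  can write $q_p\alpha\beta q_p^{-1}$ at $p$ by a word of length at most
  $2M\ell+O(1)$.

  \medskip\noindent\emph{Step 3: $h(f_{\le M})>\sigma$ for $M$ large.}
  Take $j=M$, and let $\mu$ be the product of the $\#Z$ words just
  described. For $w_1,\dots,w_M\in\WW^m$ put
  \[w=w_1\kappa_1w_2\kappa_2\cdots\kappa_{M-1}w_M\,
    (\kappa_1\cdots\kappa_{M-1})^{-1}\mu.\]
  This word is trivial in $\Gamma$, and has length at most
  $M(mt_0+2\ell(1+\#Z))+O(1)$.

  Follow its path from $z\xi_1$, for $z\in Z$. While $w_i$ is read, the
  path goes from $z\xi_i$ to itself inside $D\xi_i$; there it collects
  the label $\pi(f(z,w_i))$ for $f_i$, and trivial labels for the other
  copies. While the $\kappa_i^{\pm1}$ are read, it stays in $\Omega$.
  Hence
  \[f_i(z\xi_1,w)=q\,\pi(f(z,w_i))\,q'\,\alpha\beta\,q'',\]
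  where $q,q',q''\in Q$ depend only on $i$ and $z$. The label of a
  product of such words has the form
  $q_1\alpha\beta q_2\alpha\beta\cdots$, and its normal form in
  $\Lambda$ determines all the $q_l\in Q$, trivial or not. Letting $i$
  and $z$ vary, and using the choice of $\pi$, we recover
  $w_1,\dots,w_M$ for each factor. So these $(\#\WW)^{mM}$ words form a
  free set for $f_{\le M}$, and~\eqref{eq:m} proves the claim.

  Fix such an $M$, let $j$ be minimal with $h(f_{\le j})>\sigma$, and
  put $f'=f_{\le j}$. The trivial labelling has $h=0$, so $j\ge1$.
  By~\eqref{eq:sub},
  \[\sigma<h(f')\le\sigma+\epsilon.\]

  \medskip\noindent\emph{Step 4: $h_*(f')=h(f')$.}
  Call an element of $Q*\langle\alpha\rangle*\langle\beta\rangle$
  \emph{framed} if its normal form begins with a syllable in
  $\langle\alpha\rangle$ and ends with one in $\langle\beta\rangle$.
  Choose distinct framed elements $v_0,\dots,v_j\in H$ with the same
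  number $\nu$ of syllables.

  For every $g\in\Lambda^j$ there are $l,l'$ such that all coordinates
  of $v_l^2gv_{l'}^2$ are framed. Indeed, $\nu$ syllables of $v_l^2$
  cancel against a coordinate of $g$ only if that coordinate begins with
  $v_l^{-1}$. Each of the $j$ coordinates thus excludes at most one $l$.
  For a remaining $l$, every coordinate of $v_l^2g$ begins with $v_l$
  and has at least $\nu+1$ syllables. Choose $l'$ in the same way, so
  that fewer than $\nu$ syllables cancel on the right. The first and
  last syllables then survive.

  Put $E'=E(f')$, and represent each element of the ball of radius $t$
  in $\Gamma_{f'}$ by one word $w$ of length at most $t$. For
  $z\in I(E',w)$, let $p,p'$ be the first and last points of $E'$ on the
  path from $z$, and choose $l,l'$ as above for
  $g=q_p^{-1}f'(z,w)q_{p'}$. At the moment of the first visit, insert in
  $w$ a word writing $q_pv_l^2q_p^{-1}$ at $p$; then, at the moment of
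  the last visit, insert one writing $q_{p'}v_{l'}^2q_{p'}^{-1}$ at
  $p'$. Doing this for all $z$ gives a word $w^*$, equal to $w$ in
  $\Gamma$, with
  \[f'(z,w^*)=q_p\,g_z\,q_{p'}^{-1},\qquad g_z=v_l^2gv_{l'}^2,\]
  for $z\in I(E',w)$, and with trivial labels from all other points. The
  inserted words come from a finite list independent of $t$, so
  $|w^*|\le t+O(t^{4/5})$.

  The \emph{type} of $w$ consists of its image in $\Gamma$, the set
  $I(E',w)$, and, for each $z$ in this set, the data $p,p',l,l'$ and the
  numbers of syllables of the coordinates of $g_z$. These numbers are
  $O(t)$, so by Lemma~\ref{lem:orbit} there are $\exp(o(t))$ types. Let
  $\WW'$ be the set of $w^*$ with $w$ of a most frequent type.

  The label from any point of a product of words in $\WW'$ is a product
  of terms $q_pg_zq_{p'}^{-1}$. The type tells which factors contribute
  a term, and gives $z$, $q_p$, $q_{p'}$ and the lengths for each. The
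  coordinates of the $g_z$ are framed and separated by elements of $Q$,
  so they can be read off the normal form. Letting the starting point
  vary, we recover all the $g_z$ of each factor $w^*$, hence all labels
  of $w$, hence $w$. So $\WW'$ is free for $f'$, and~\eqref{eq:torsion}
  gives
  \[h_*(f')\ge\frac{\log\gamma_{f'}(t)-o(t)}{t+O(t^{4/5})}
    \longrightarrow h(f').\]
  This proves (1); and (2) was shown in Step~2.

  \medskip\noindent\emph{Step 5: the remaining claims.}
  Let $i\le j$ and $z\in Y$. The ball of radius $R$ about $z$ meets at
  most one of $E\xi_i,\{p_\alpha\},\{p_\beta\}$. If it meets $E\xi_i$,
  then by the choice of $D$ we have $z=p\xi_i$ with $p\in D$, and
  $f_i(z,w)=\pi(f(p,w))$ for all $|w|\le R$. If it contains
  $p_\alpha=o\xi$, then $z=p\xi$ with $p\in D$, and
  $f_i(z,w)=\alpha^{\chi(p,w)}$ for all $|w|\le R$; likewise for
  $p_\beta$. Otherwise these labels are trivial. So words of length at
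  most $R$ that are equal in $\Gamma_{f\times\chi}$ are equal in
  $\Gamma_{f'\times\chi}$, which proves (3).

  The kernel of
  $\Lambda\to Q\times\langle\alpha\rangle\times\langle\beta\rangle$ is
  free of finite rank. It has characteristic subgroups of $2$-power
  index with trivial intersection, so $\Lambda$ and $\Lambda^j$ are
  $N$-good. Moreover $\Lambda$ embeds in the wreath product of this
  kernel with a finite symmetric group, hence in $V$; and so does
  $\Lambda^j$.
\end{proof}

It remains to pass to $G=A(P)$. For a clopen set $U$, let $G_U$ be
generated by the $3$-cycles supported in $U$. Write $U\cong U'$ if there
is a $P$-map from $U$ onto $U'$; this also makes sense for formal
disjoint unions of clopen sets. Statements like the following are
familiar for these groups, as is the use of coprime orders below;
compare~\cite{beh,nekrashevych}.

\begin{lem}\label{lem:full}
  Let $G$ be as in Theorem~\ref{thm:main}.

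  \textup{(a)} If $U\cap U'\ne\emptyset$, then
  $\langle G_U,G_{U'}\rangle=G_{U\cup U'}$.

  \textup{(b)} There is a clopen set $K=K_0\sqcup K_1$ with
  $K_0\cong\CC$, $K_1\ne\emptyset$, $\CC\cong\CC\sqcup K$ and
  $K\cong K\sqcup K$.

  \textup{(c)} $G_K$ is generated by finitely many elements whose orders
  are distinct primes greater than $3$.
\end{lem}
\begin{proof}
  Every clopen set, including $\CC$, embeds by a $P$-map in every
  non-empty open set: cut it in two, and move the halves into disjoint
  open subsets.

  (a) By cutting its sets into small pieces, write a $3$-cycle supported
  in $U\cup U'$ as a product of $3$-cycles whose sets $U_1,U_2,U_3$ each
  lie in $U$ or in $U'$, and together do not cover $U\cap U'$. Add two
  further disjoint copies $U_4,U_5\subset U\cap U'$ of $U_1$. The
  resulting group $\Alt(5)$ is generated by the cycles $(i,4,5)$, each
  of which lies in $G_U$ or $G_{U'}$.

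  (b) Let $K$ be the complement of a proper clopen copy of $\CC$ in
  $\CC$, and let $K_0\subsetneq K$ be another copy. Then
  $\CC\cong\CC\sqcup K$, and
  $K\cong\CC\sqcup K_1\cong\CC\sqcup K\sqcup K_1\cong K\sqcup K$.

  (c) Every proper clopen subset $U$ of $K$ lies in a copy of $\CC$
  inside $K$: embed $\CC\setminus U$ in $K\setminus U$. So $K$ is a
  union of two overlapping copies of $\CC$, and $G_K$ is generated by
  two copies of $G$, by (a). It is therefore generated by finitely many
  $3$-cycles, whose supports we may take to be proper subsets of $K$.

  For each of them choose two new primes $m,m'>3$. By adding disjoint
  copies of its sets, include it in a subgroup $\Alt(m+m'-1)$ of $G_K$.
  This subgroup is generated by an $m$-cycle and an $m'$-cycle with one
  common point. Indeed they generate a transitive group, which is
  primitive because the larger prime exceeds half the degree, and which
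  contains a $3$-cycle, their commutator.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
  Take $K$ and generators $u_1,\dots,u_r$ of $G_K$ from
  Lemma~\ref{lem:full}. Let $N$ be $3$ times the product of their
  orders.

  \medskip\noindent\emph{The generating set.}
  Given $f,\sigma,R$, choose $\WW,t_0,Z$ as at the start of the proof of
  Proposition~\ref{prop:split}. Let $D\subset Y$ be a finite set that
  contains the $(2R+t_0)$-neighbourhood of $E(f)\cup Z$, and on which no
  two of $s_1,\dots,s_k$ agree. Take $n$ large, and regard $D$ as a
  subset of $Y_n$ by Lemma~\ref{lem:copies}(a). Balls of a given radius
  in $Y_n$ have bounded size, so there are points $p_0,\dots,p_r$ on
  sheet $3$ of $Y_n$ at distance more than $2R+2$ from $D$ and from one
  another. Put $p_0'=p_0x$, a point of sheet $4$.

  By Lemma~\ref{lem:full}(b) we may identify $\CC$, through a $P$-map,
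  with
  \[K_*\sqcup(Y_n\times K),\]
  where $K_*$ is an extra copy of $K_0$. Call $K^p=\{p\}\times K$ the
  \emph{fibre} over $p$. Iterating $K\cong K\sqcup K$ divides $K$ into
  pieces indexed by binary words, each identified with $K$. Prefix
  replacement on these pieces gives faithful actions of $V$ on $K$ and
  on $Y_n\times K$. Since $V$ is generated by $3$-cycles of cylinders,
  the latter action lies in $G$. In particular $G$ contains the maps
  \[\hat s_i\colon(p,\omega)\mapsto(ps_i,\ \omega f(p0^\infty,s_i)),\]
  extended by the identity on $K_*$. The order of $\hat s_2$ divides
  that of $s_2$ in $\Gamma_f$, and $\hat s_2$ fixes pointwise the fibres
  over $T=\{p_0',p_0,p_1,\dots,p_r\}$.

  Let $\hat u_0$ be the $3$-cycle
  $K_*\to\{p_0\}\times K_0\to\{p_0'\}\times K_0\to K_*$. For $i\ge1$,
  let $u_i$ act on $K^{p_1}$, and let $\hat u_i$ be its conjugate by an
  element of $\langle\hat s_1,\dots,\hat s_k\rangle$ carrying $K^{p_1}$
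  to $K^{p_i}$. Put
  \[S=\{\hat s_1,\ \hat s_2\hat u_0\hat u_1\cdots\hat u_r,\
    \hat s_3,\dots,\hat s_k\}.\]
  These $k$ elements are distinct, because they differ over $D$.

  \medskip\noindent\emph{$S$ generates $G$.}
  The elements $\hat s_2,\hat u_0,\dots,\hat u_r$ commute and have
  pairwise coprime orders, so all lie in $\langle S\rangle$. Hence
  $\langle S\rangle$ contains $G_{K^{p_1}}$, and by conjugation every
  $G_{K^p}$. Write $p\sim p'$ if it contains $G_{K^p\cup K^{p'}}$. This
  is a $\Gamma$-invariant equivalence relation on $Y_n$, by
  Lemma~\ref{lem:full}(a).

  The set $K^{p_0}\hat u_0$ meets both $K^{p_0}$ and $K^{p_0'}$, so
  $p_0\sim p_0x$ by the same lemma. Also $p_0y=p_0$. The class of $p_0$
  is therefore $\Gamma$-invariant, and is all of $Y_n$. Thus
  $\langle S\rangle$ contains $G_{Y_n\times K}$. Finally
  $K^{p_0}\hat u_0^{-1}$ contains $K_*$ and meets $Y_n\times K$, so
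  $\langle S\rangle=G$.

  \medskip\noindent\emph{The lower bound.}
  For $z\in Z$ and $w\in\WW$, the path of $w$ from $z$ stays in $D$.
  Evaluated on $S$, the word $w$ therefore preserves $K^z$ and acts on
  it as $f(z,w)$. So the words in $\WW^m$ are distinct in $G$ for every
  $m$, and $\lambda(G,S)\ge(\#\WW)^{1/t_0}>e^\sigma$.

  \medskip\noindent\emph{The upper bound.}
  Let $|w|\le t\le R$. We describe the action of $w$, evaluated on $S$,
  on each fibre $K^p$.

  If $p\notin I(T,w)$, then $w$ maps $K^p$ to $K^{pw}$. It does so by
  $f(p0^\infty,w)$ if $p$ is within distance $R$ of $E(f)$, and by the
  identity of $K$ otherwise. This is determined by the image of $w$ in
  $\Gamma_f$.

  If the path from $p$ meets some $p_i$ with $i\ge1$, then it meets
  neither $E(f)$ nor the rest of $T$. So $w$ maps $K^p$ to $K^{pw}$ by a
  power of the homeomorphism of $K$ given by $\hat u_i$. There are at
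  most $N$ possibilities.

  If the path from $p$ meets $\{p_0,p_0'\}$, then $w$ maps
  $\{p\}\times K_1$ to $\{pw\}\times K_1$ by the identity of $K_1$.
  Regard $K_*$ as lying over $p_0$. Each letter moves the current image
  of $\{p\}\times K_0$ over at most one edge. This image thus stays
  within distance $2t+1$ of $p_0$, and never reaches $E(f)$ or
  $p_1,\dots,p_r$. So $w$ maps $\{p\}\times K_0$, by the identity of
  $K_0$, to $K_*$ or to one of $O(t)$ sets $\{p'\}\times K_0$. The same
  holds for the image of $K_*$.

  The value of $w$ in $G$ is therefore determined by its value in
  $\Gamma_f$, the set $I(T,w)$, and one of $O(t)$ choices for each point
  of $I(T,w)$ and for $K_*$. Lemma~\ref{lem:orbit} gives the required
  bound, with a constant that does not depend on $f$, $\sigma$, $R$
  or~$n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
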